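\documentclass{llncs}
\usepackage{amsmath,amssymb}
\spnewtheorem{clm}{Claim}{\itshape}{}
\newcommand{\LTL}{\mathsf{LTL}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\Si}{\mathbin{\mathsf{S}}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\LTLXU}{\LTL[\mathsf{X},\mathsf{U}]}
\newcommand{\size}{\mathrm{size}}
\newcommand{\dg}{\mathrm{dag}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\Sa}{\mathcal{S}}
\newcommand{\Ms}{\mathcal{M}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\tr}{^{\top}}
\newcommand{\is}{\mathit{is}}
\newcommand{\isnot}{\mathit{not}}

\begin{document}
\title{Inapproximability of LTL Learning\\ via Rank Gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
This paper studies the problem of finding a small formula of Linear Temporal
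Logic ($\LTL$) that separates given positive traces from given negative ones.
We prove that, unless $\mathsf{NP}=\mathsf{ZPP}$, no polynomial-time algorithm
finds a separating formula whose size is bounded by \emph{any polynomial} in
the size of the smallest one. This holds with a single atomic proposition and
with the promise that a small \emph{cosafety} formula exists, even if the
algorithm may use past operators, share subformulae, and misclassify almost
half of the traces. Under the randomised exponential time hypothesis,
exhaustive search is optimal up to a constant factor in the exponent.

As a by-product, we show that no method for proving lower bounds on formula
size whose certificates can be checked efficiently is polynomially tight,
unless the polynomial hierarchy collapses. Our reduction turns satisfiability
into a gap in the rank of matrices, and this gap into a lower bound on the
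information that a formula must carry across a trace.

\keywords{Temporal logics \and LTL \and Learning \and Formula size \and
Hardness of approximation.}
\end{abstract}

\section{Introduction}

Linear Temporal Logic ($\LTL$~\cite{Pnu77}) is widely used to describe the
executions of reactive systems. A basic question about it is how small a
formula can be that holds on one given set of traces and fails on another. In
the study of \emph{succinctness}, one designs the two sets so that every such
formula is large~\cite{AI03,GS05}. In \emph{$\LTL$ learning}, the sets are
observed behaviours of a system, and one searches for a small formula that
explains them~\cite{NG18,CM19,RRFN22}.

Geatti, Mansutti and Montanari~\cite{GMM24} connected the two areas. They gave
a proof system whose deduction trees correspond to separating formulae, so
that learning becomes the search for a short proof. They suggested that lower
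bound techniques could guide this search, and they also expected such
techniques to have inherent limits. Both points lead to the same question:
\emph{can the size of the smallest separating formula be approximated
efficiently, at least up to a polynomial?} We answer it negatively.

In what follows, $\LTL$ includes past operators, and $\LTLXU$ is its cosafety
fragment, built from literals with $\land$, $\lor$, \emph{next} and
\emph{until}. We write $\size(\varphi)$ for the number of nodes in the syntax
tree of $\varphi$, and $\dg(\varphi)\le\size(\varphi)$ for the number of its
distinct subformulae. A \emph{sample} $\Sa$ is a finite list of
\emph{examples}, i.e., of traces labelled as positive or negative. We write
$\opt(\Sa)$ for the least value of $\size(\varphi)$ over the formulae
$\varphi$ of $\LTLXU$ that classify all examples correctly.

Exact $\LTL$ learning is $\mathsf{NP}$-complete, as are many of its
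restrictions~\cite{FL21,MFL23,BNR25}. To our knowledge, the hardness proofs
that allow \emph{until} use an alphabet that grows with the input, and the
inapproximability factors established in this line of work are logarithmic.
For finite automata much more is known: by a classical theorem of Pitt and
Warmuth~\cite{PW93}, it is $\mathsf{NP}$-hard to approximate the smallest
consistent automaton within any polynomial. For $\LTL$, a conclusion of this
strength was available only under cryptographic assumptions, through the
hardness of learning Boolean formulae~\cite{KV94}. We derive it from a
worst-case assumption on $\mathsf{NP}$, by the following reduction.

\begin{theorem}\label{thm:gap}
There are an integer $c_1$ and a randomised algorithm with the following
behaviour. The input is a 3-CNF formula $\Phi$ with at most $n$ variables and
at most $n$ clauses, and an integer $k$ with $2\le n\le k\le 2^{n/\log n}$.
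The algorithm runs in time $k^{O(1)}$ and outputs a sample $\Sa$ of
$\Theta(k\log k)$ examples over one atomic proposition, such that:
\begin{enumerate}
\item if $\Phi$ is satisfiable, then always $\opt(\Sa)\le c_1n$;
\item if $\Phi$ is unsatisfiable, then with probability at least $1-2^{-k}$
every $\LTL$ formula $\varphi$ with $\dg(\varphi)\le k$ misclassifies at least
$49\%$ of the examples.
\end{enumerate}
\end{theorem}

The first item bounds the larger size measure in a small logic, and the second
bounds the smaller measure in the full logic. The theorem therefore applies to
both measures and to every logic in between. Our main result follows.

\begin{theorem}\label{thm:approx}
Let $c\ge1$ and $0<\varepsilon<1$. Unless $\mathsf{NP}=\mathsf{ZPP}$, no
polynomial-time algorithm returns, for every sample $\Sa$ with $m$ examples
over one proposition and with $\opt(\Sa)<\infty$, an $\LTL$ formula $\varphi$
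that misclassifies fewer than $49\%$ of the examples and satisfies
$\dg(\varphi)\le\opt(\Sa)^c\cdot m^{1-\varepsilon}$.
\end{theorem}

Over one proposition there are $2^{O(s)}$ formulae of size $s$. Exhaustive
search thus finds an optimal formula in time
$2^{O(\opt(\Sa))}\cdot\|\Sa\|^{O(1)}$, where $\|\Sa\|$ is the total length of
the traces. Even a nearly exponential loss in size does not allow one to
improve the exponent by more than a constant factor.

\begin{corollary}\label{cor:eth}
Assume the randomised exponential time hypothesis. No algorithm finds, for
every sample $\Sa$ over one proposition with $s=\opt(\Sa)<\infty$, a
separating $\LTL$ formula $\varphi$ with $\dg(\varphi)\le2^{o(s/\log s)}$ in
time $2^{o(s)}\cdot\|\Sa\|^{O(1)}$.
\end{corollary}

The obstacle to proving Theorem~\ref{thm:gap} is that formulae, unlike
automata, compute on exponentially many configurations. A formula of size
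polynomial in $n$ can contain $\Phi$ and evaluate Boolean circuits, and with
past operators it can pass information in both directions. We exploit one
weakness only: a formula with $k$ subformulae carries $O(k)$ bits across any
position of a trace. This is the fact behind the automata method for
succinctness~\cite{Mar03}.

We first build from $\Phi$ a linear space of matrices. Each satisfying
assignment gives a matrix of rank one in the space. If there is no such
assignment, every matrix of the space with a~$1$ in its corner entry has large
rank. We then hide the label of an example in two random strings. Every matrix
$M$ of the space with corner entry~$1$ gives a way to recover the label, at
the price of evaluating $u\tr Mv$, where $u$ is part of the first string and
$v$ is part of the second. For a matrix of rank one this takes a constant
number of bits. A Fourier argument shows that, if all the ranks are large,
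then every way of guessing the label needs many bits. Finally, we write the
two strings as Boolean formulae inside a trace, so that a small $\LTL$ formula
can evaluate them on a satisfying assignment.

\paragraph{Synopsis.}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:rank} builds the
space of matrices. Section~\ref{sec:traces} defines the examples and the small
formula that classifies them. Section~\ref{sec:lower} proves the lower bound
and Theorem~\ref{thm:gap}. Theorem~\ref{thm:approx} and
Corollary~\ref{cor:eth} are derived in Section~\ref{sec:learning}, and the
limits of lower bound methods in Section~\ref{sec:methods}.
Section~\ref{sec:related} discusses related work, the origin of the
ingredients, and open problems.

\section{Preliminaries}\label{sec:prelim}

Logarithms are in base $2$. We use a single atomic proposition $p$, and write
$1$ and $0$ for the letters $\{p\}$ and $\emptyset$. A \emph{trace} is a finite
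non-empty word $\sigma$ over these letters, with positions
$0,\dots,|\sigma|-1$. Infinite traces are discussed at the end of
Section~\ref{sec:lower}.

\paragraph{Linear Temporal Logic with Past.}
The formulae of $\LTL$ are given by the grammar
\[
\varphi ::= p \mid \neg\varphi \mid \varphi\lor\varphi \mid
\varphi\land\varphi \mid \X\varphi \mid \varphi\U\varphi \mid \Y\varphi \mid
\varphi\Si\varphi .
\]
We have $\sigma,i\models p$ if $\sigma[i]=1$, the Boolean connectives have
their usual meaning, and:
\begin{itemize}
\item $\sigma,i\models\X\varphi$ if $i+1<|\sigma|$ and
$\sigma,i+1\models\varphi$;
\item $\sigma,i\models\varphi\U\psi$ if, for some $j\ge i$, $\psi$ holds at
$j$ and $\varphi$ holds on all of $[i,j)$;
\item $\sigma,i\models\Y\varphi$ if $i>0$ and $\sigma,i-1\models\varphi$;
\item $\sigma,i\models\varphi\Si\psi$ if, for some $j\le i$, $\psi$ holds at
$j$ and $\varphi$ holds on all of $(j,i]$.
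\end{itemize}
We write $\sigma\models\varphi$ for $\sigma,0\models\varphi$, and $\F\varphi$
for $(p\lor\neg p)\U\varphi$. The other customary operators are
abbreviations, and expanding them multiplies $\dg(\varphi)$ by at most a
constant. The fragment $\LTLXU$ consists of the formulae without $\Y$ and
$\mathsf{S}$ in which negation is applied only to $p$. Algorithms may output
formulae as directed acyclic graphs.

\paragraph{Samples.}
An \emph{example} is a pair $(\sigma,b)$ of a trace and a bit. A formula
$\varphi$ \emph{classifies it correctly} if $\sigma\models\varphi$ holds
exactly when $b=1$. It \emph{separates} a sample if it classifies all of its
examples correctly. The number of misclassified examples, counted with
multiplicity, can be computed in time polynomial in $\dg(\varphi)$ and
$\|\Sa\|$. We put $\opt(\Sa)=\infty$ if no formula of $\LTLXU$ separates $\Sa$.

\paragraph{Boolean formulae.}
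A \emph{Boolean formula} is a tree with binary gates $\land$ and $\lor$, whose
leaves are constants or literals over $x_1,\dots,x_n$. Negating it does not
change its depth. By a balanced tree of exclusive-or operations, the parity of
$r$ formulae of depth at most $\Delta$ has a formula of depth
$\Delta+2\lceil\log r\rceil$. By a case distinction on one argument at a time,
an arbitrary function of $e$ such formulae has a formula of depth at most
$\Delta+2e$.

\paragraph{Linear algebra.}
For matrices over $\FF_2$ of the same shape, let
$\langle M,A\rangle=\sum_{i,j}M_{ij}A_{ij}$. Note that
$\langle M,uv\tr\rangle=u\tr Mv$. For a subspace $\Ms$, we write $\Ms^\perp$
for its orthogonal space under this pairing, so that $(\Ms^\perp)^\perp=\Ms$.

\section{A rank gap for satisfiability}\label{sec:rank}

Throughout the paper, $\Phi$ is a 3-CNF formula over $x_1,\dots,x_n$, where
$n\ge2$, with at least one and at most $n$ clauses. This section proves the
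following lemma.

\begin{lemma}\label{lem:rank}
Given $\Phi$ and an integer $h\ge1$, one can compute in time $(nh)^{O(1)}$ an
index set $I$ containing $0$, a basis of a subspace
$\Ms\subseteq\FF_2^{I\times I}$, and Boolean formulae $(W_i)_{i\in I}$ of depth
$O(\log(nh))$, with $W_0=1$, such that:
\begin{enumerate}
\item if an assignment $\alpha$ satisfies $\Phi$, then the vector
$w=(W_i(\alpha))_{i\in I}$ satisfies $ww\tr\in\Ms$;
\item if some $M\in\Ms$ has $M_{00}=1$ and rank at most $h$, then $\Phi$ is
satisfiable.
\end{enumerate}
\end{lemma}

The idea is to encode an assignment by a polynomial $f$, and to record the
powers of $f$. The powers satisfy linear constraints. Conversely, if a
solution of these constraints has small rank, then it behaves like a
combination of few sequences of powers, and any one of these sequences
determines an assignment. The constraints are modelled on~\cite{OAI26}; see
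Section~\ref{sec:related}.

\subsection{Setting up the space $\Ms$}

Let $q$ be the power of two with $8h^2n<q\le16h^2n$, and let $J=q+2h$. Note
that $J\ge14h$. Let $\FF$ be the smallest field of characteristic two with
more than $2(h+1)Jn$ elements. Fix a basis $\omega_1,\dots,\omega_e$ of $\FF$
over $\FF_2$, and distinct elements $a_1,\dots,a_n\in\FF$. We have
$e=O(\log(nh))$. We use two indeterminates $z$ and $y$, and write $\KK=\FF(z)$.

A \emph{view} is a pair $t=(C,\beta)$, where $C$ is a clause of $\Phi$ and
$\beta$ is an assignment to the variables of $C$ that satisfies $C$. A clause
has at most seven views. Two views \emph{conflict} if they give different
values to some variable.

The set $I$ consists of $0$ and of all tuples $(t,r,j,l)$, where $t$ is a view,
$r\in\FF$, $0\le j\le J$ and $1\le l\le e$. For $M\in\FF_2^{I\times I}$, a view
$t$ and $r\in\FF$, let $M^{t,r}$ be the matrix over $\FF$ with entries
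\[
M^{t,r}_{j,j'}=\sum_{l,l'=1}^{e}\omega_l\,\omega_{l'}\,
M_{(t,r,j,l),(t,r,j',l')}\qquad(0\le j,j'\le J).
\]
It is obtained from $M$ by multiplying on both sides by matrices over $\FF$,
so its rank is at most that of $M$.

Consider a family of polynomials $s_{t,j}\in\FF[z]$, one for each view $t$ and
each $0\le j\le2J$. We write $\Lambda_t$ for the $\KK$-linear map with
$\Lambda_t(y^j)=s_{t,j}$, defined on the polynomials in $\KK[y]$ of degree at
most $2J$. We let $\Ms$ be the set of matrices $M$ for which some such family
satisfies the following conditions.
\begin{description}
\item[(M1)] $\deg s_{t,j}\le jn$ for all $t$ and $j$.
\item[(M2)] For each $j$, the sum $\sum_\beta s_{(C,\beta),j}$ over the views
of a clause $C$ is the same for all clauses. For $j=0$ it equals $M_{00}$.
\item[(M3)] For each view $t=(C,\beta)$, each variable $x_i$ of $C$ and each
$j\le2J$, the polynomial $\Lambda_t\big((y-\beta(x_i))^j\big)$ is divisible by
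$(z-a_i)^j$.
\item[(M4)] $M^{t,r}_{j,j'}=s_{t,j+j'}(r)$ for all $t$, $r$ and
$0\le j,j'\le J$.
\end{description}
These conditions form a homogeneous $\FF_2$-linear system of size
$(nh)^{O(1)}$ in the entries of $M$ and the coordinates of the coefficients of
the $s_{t,j}$. Hence $\Ms$ is a subspace, and Gaussian elimination gives a
basis.

\begin{proof}[of Lemma~\ref{lem:rank}, first item]
For an assignment $\alpha$, let $f_\alpha\in\FF[z]$ be the polynomial of degree
less than $n$ with $f_\alpha(a_i)=\alpha(x_i)$ for all $i$. For a view
$t=(C,\beta)$, let $\chi_t(\alpha)$ be $1$ if $\alpha$ extends $\beta$, and $0$
otherwise. Let $W_0=1$, and let $W_{(t,r,j,l)}(\alpha)$ be the $l$-th
coordinate of $\chi_t(\alpha)f_\alpha(r)^j$, where $0^0=1$. By Lagrange
interpolation, each of the $e$ coordinates of $f_\alpha(r)$ is a parity of
variables. Thus $W_{(t,r,j,l)}$ is a function of $e$ parities and at most
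three variables. It has a formula of depth $O(\log(nh))$, which can be built
within the time bound.

Suppose that $\alpha$ satisfies $\Phi$. Take $M=ww\tr$ and
$s_{t,j}=\chi_t(\alpha)f_\alpha^j$. Condition (M1) is clear. Condition (M2)
holds because $\alpha$ extends exactly one view of each clause. For (M3), we
have $\Lambda_t((y-\beta(x_i))^j)=\chi_t(\alpha)(f_\alpha-\beta(x_i))^j$, and
$f_\alpha(a_i)=\beta(x_i)$ whenever $\chi_t(\alpha)=1$. Finally,
$M^{t,r}_{j,j'}=\chi_t(\alpha)f_\alpha(r)^{j+j'}$, which is (M4).\qed
\end{proof}

\subsection{Matrices of small rank yield assignments}

A \emph{functional} is a $\KK$-linear map $\Theta\colon\KK[y]\to\KK$. For
$P\in\KK[y]$, we write $P\cdot\Theta$ for the functional $Q\mapsto\Theta(PQ)$,
and we say that $P$ \emph{kills} $\Theta$ if $P\cdot\Theta=0$. The polynomials
that kill $\Theta$ form an ideal. If $P\ne0$ has degree $\rho$, then the
functionals killed by $P$ form the dual space $V_P$ of $\KK[y]/(P)$. This space
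has dimension $\rho$, and each of its elements is determined by its values on
$1,y,\dots,y^{\rho-1}$.

\begin{proof}[of Lemma~\ref{lem:rank}, second item]
Let $M\in\Ms$ have $M_{00}=1$ and rank at most $h$. Fix a family $(s_{t,j})$
that satisfies (M1)--(M4).

\begin{clm}\label{clm:extend}
For each view $t$ there is a functional $\Theta_t$ that agrees with
$\Lambda_t$ on the polynomials of degree at most $J$, and is killed by a
non-zero polynomial of degree at most $h$.
\end{clm}

Consider the matrix $(s_{t,j+j'})_{0\le j,j'\le J}$ over $\FF[z]$. By (M1),
each of its minors of order $h+1$ has degree at most $2(h+1)Jn<|\FF|$. By
(M4), such a minor vanishes at every $r\in\FF$, since $M^{t,r}$ has rank at
most $h$. So all these minors are zero, and the first $h+1$ columns are
linearly dependent over $\KK$. In other words, there is a non-zero
$Q\in\KK[y]$ of degree at most $h$ with $\Lambda_t(y^jQ)=0$ for all $j\le J$.
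Define $\Theta_t(P)=\Lambda_t(P\bmod Q)$. Then $Q$ kills $\Theta_t$. If
$\deg P\le J$, then $P-(P\bmod Q)$ is a linear combination of the polynomials
$y^jQ$ with $j\le J$, so $\Theta_t(P)=\Lambda_t(P)$. This proves the claim.

Let $P_t$ be the monic generator of the ideal of polynomials that kill
$\Theta_t$. Its degree is at most $h$.

\begin{clm}\label{clm:coprime}
If the views $t$ and $t'$ conflict, then $P_t$ and $P_{t'}$ are coprime.
\end{clm}

Let $t=(C,\beta)$ and $t'=(C',\beta')$, with $\beta(x_i)\ne\beta'(x_i)$.
Suppose that $P_t$ and $P_{t'}$ have a common factor $\pi$ of positive degree.
The map $G\mapsto G\cdot\Theta_t$, from the polynomials of degree less than
$\deg P_t$ to $V_{P_t}$, is injective by the choice of $P_t$. It is therefore
bijective, and the same holds for $t'$. The non-zero space $V_\pi$ is contained
in both $V_{P_t}$ and $V_{P_{t'}}$. Hence the equation
\begin{equation}\label{eq:common}
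G\cdot\Theta_t=G'\cdot\Theta_{t'},\qquad
\deg G<\deg P_t,\quad\deg G'<\deg P_{t'},
\end{equation}
has a solution $(G,G')\ne(0,0)$.

We next choose a solution of small degree in $z$. Both sides
of~\eqref{eq:common} are killed by $P_tP_{t'}$, so they are equal as soon as
they agree on $y^j$ for all $j<2h$. Thus~\eqref{eq:common} is a homogeneous
linear system in the at most $2h$ coefficients of $G$ and $G'$. Its entries are
among the $s_{t,l}$ and $s_{t',l}$ with $l<3h$, which have degree at most
$3hn$. By Cramer's rule, there is a non-zero solution whose coefficients are
polynomials in $z$ of degree at most $6h^2n$. Fix this solution, and let
$\Theta$ be the common value of the two sides of~\eqref{eq:common}.

By injectivity, $\Theta\ne0$. As $P_t$ kills $\Theta$, there is $j<h$ such that
$\gamma=\Theta(y^j)$ is non-zero. Since $\gamma=\Lambda_t(Gy^j)$, it is a
polynomial in $z$ of degree at most $6h^2n+2hn<q$.

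On the other hand, $q$ is a power of the characteristic and
$\{\beta(x_i),\beta'(x_i)\}=\{0,1\}$. Therefore
$1=(y-\beta(x_i))^q+(y-\beta'(x_i))^q$, and
\[
\gamma=\Theta_t\big(Gy^j(y-\beta(x_i))^q\big)
+\Theta_{t'}\big(G'y^j(y-\beta'(x_i))^q\big).
\]
Both arguments have degree at most $q+2h=J$ in $y$, so we may replace
$\Theta_t$ and $\Theta_{t'}$ by $\Lambda_t$ and $\Lambda_{t'}$. The first
argument is an $\FF[z]$-linear combination of the powers $(y-\beta(x_i))^l$
with $q\le l\le J$. By (M3), the first summand is divisible by $(z-a_i)^q$, and
in the same way so is the second. Thus $(z-a_i)^q$ divides a non-zero
polynomial of degree less than $q$. This contradiction proves the claim.

We can now extract an assignment. For a clause $C$, let
$\Theta_C=\sum_\beta\Theta_{(C,\beta)}$ and $P_C=\prod_\beta P_{(C,\beta)}$.
Then $P_C$ kills $\Theta_C$ and has degree at most $7h$. For two clauses $C$
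and $C'$, the functional $\Theta_C-\Theta_{C'}$ is killed by $P_CP_{C'}$. By
(M2) and Claim~\ref{clm:extend}, it vanishes on $y^j$ for all $j\le J$. Since
$J\ge14h$, it is zero. So all the $\Theta_C$ are equal to one functional
$\Theta^*$, and $\Theta^*(1)=M_{00}=1$.

The ideal of the polynomials that kill $\Theta^*$ is thus neither zero nor the
whole ring. Let $\pi$ be an irreducible factor of its generator. For each
clause $C$, the polynomial $\pi$ divides $P_C$, so it divides $P_t$ for some
view $t$ of $C$. Choose one such view for each clause. By
Claim~\ref{clm:coprime}, no two chosen views conflict. They therefore extend to
a common assignment, which satisfies $\Phi$.\qed
\end{proof}

\section{A problematic distribution of traces for $\LTL$}\label{sec:traces}

Let $\Phi$ and $k$ be as in Theorem~\ref{thm:gap}. We apply
Lemma~\ref{lem:rank} with $h=4k+20$, and obtain $I$, $\Ms$ and the formulae
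$W_i$. In this section we define a random example, and show that a satisfying
assignment yields a small formula that always classifies it correctly.

\subsection{Hiding a bit}

Let $E\in\FF_2^{I\times I}$ be the matrix whose only non-zero entry is
$E_{00}=1$. Choose
\[
b\in\FF_2,\qquad u,v\in\FF_2^{I},\qquad A\in\FF_2^{I\times I},\qquad
R\in\Ms^\perp
\]
uniformly and independently, and put
\begin{equation}\label{eq:B}
B=A+uv\tr+bE+R.
\end{equation}
The bit $b$ will be the label. The left part of the trace will depend only on
$(u,A)$, and the right part only on $(v,B)$.

For an assignment $\alpha$, write $w=(W_i(\alpha))_{i\in I}$. If $\alpha$
satisfies $\Phi$, then $ww\tr\in\Ms$, so $w\tr Rw=0$. As $w_0=1$, we get
from~\eqref{eq:B} that
\begin{equation}\label{eq:decode}
b=w\tr Aw+w\tr Bw+(w\tr u)(w\tr v).
\end{equation}
For $a,c\in\FF_2$, we define two Boolean functions of $\alpha$:
\begin{align*}
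\mathit{Left}_{a,c}(\alpha)=1 &\quad\text{iff}\quad
w\tr Aw=a\ \text{ and }\ w\tr u=c,\\
\mathit{Right}_{a,c}(\alpha)=1 &\quad\text{iff}\quad
w\tr Bw+c\,(w\tr v)=a+1 .
\end{align*}
By~\eqref{eq:decode}, every assignment $\alpha$ that satisfies $\Phi$ gives
\begin{equation}\label{eq:label}
b=\bigvee_{a,c\in\FF_2}
\big(\mathit{Left}_{a,c}(\alpha)\land\mathit{Right}_{a,c}(\alpha)\big).
\end{equation}
The quantities $w\tr Aw$ and $w\tr Bw$ are parities of at most $|I|^2$
formulae $W_i\land W_{i'}$, while $w\tr u$ and $w\tr v$ are parities of
formulae $W_i$. So the eight functions have Boolean formulae of depth at most
$\Delta=O(\log k)$, where $\Delta\ge1$ does not depend on the random choices.
We build the four left formulae from $(u,A)$ and the four right formulae from
$(v,B)$, in time $k^{O(1)}$.

\subsection{Writing Boolean formulae as traces}

By inserting gates with a single child, we make the eight formulae
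\emph{layered} of height $d=2\Delta$. This means that all leaves have height
$0$, the root has height $d$, and the children of a gate of height $\ell$ have
height $\ell-1$. Gates of odd height are disjunctions, and gates of even
height are conjunctions. The formulae still have size $k^{O(1)}$.

We use the following \emph{symbols}: the $2n$ literals, the two constants,
brackets $\mathit{open}_\ell$ and $\mathit{close}_\ell$ for $1\le\ell\le d$,
and eight tags $\mathit{left}_{a,c}$ and $\mathit{right}_{a,c}$. Since
$\log k\le n/\log n$, we have $d=O(n/\log n)$, and there are $O(n)$ symbols.
Number them by strings $g_1\cdots g_\kappa$ of $\kappa$ bits, where
$2^\kappa=O(n)$. The \emph{code} of a symbol is the word
\[
1\,1\,0\;g_1\,0\;g_2\,0\cdots g_\kappa\,0,
\]
of length $\lambda=2\kappa+3$. In a concatenation of codes, the factor $11$
occurs only at the start of a code. Hence a code occurs only where it was
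written.

A leaf is written as the code of its symbol. A gate of height $\ell$ is written
as the code of $\mathit{open}_\ell$, followed by its children and by the code
of $\mathit{close}_\ell$. Let $\sigma(u,A)$ be the concatenation, over the four
pairs $(a,c)$ in lexicographic order, of the code of $\mathit{left}_{a,c}$
followed by the formula for $\mathit{Left}_{a,c}$. Define $\tau(v,B)$ in the
same way from the right tags and formulae. Our random example is
\[
\big(\sigma(u,A)\,\tau(v,B),\ b\big).
\]
We call its distribution $\mathcal{D}$. It can be sampled in time $k^{O(1)}$.

\begin{lemma}\label{lem:upper}
If $\Phi$ is satisfiable, then some formula of $\LTLXU$ of size $O(n)$
correctly classifies every example in the support of $\mathcal{D}$.
\end{lemma}

\begin{proof}
Let $\alpha$ satisfy $\Phi$. We first define tests for symbols. Let $\Gamma$ be
a non-empty set of words of the same length, and let $\Gamma_0$ and $\Gamma_1$
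be its residuals by the letters $0$ and $1$. A word of $\Gamma$ starts at the
current position exactly when
\[
[\Gamma]=(\neg p\land\X[\Gamma_0])\lor(p\land\X[\Gamma_1])
\]
holds. Here we omit a disjunct whose residual is empty, and we omit the
conjuncts with $\X$ when the words have length one. The size of $[\Gamma]$ is
linear in the number of prefixes of words in $\Gamma$. We obtain a formula
$\is(g)$ of size $O(\log n)$ that tests for the code of a symbol $g$. We also
obtain a formula $\mathit{true}_\alpha$ of size $O(2^\kappa)=O(n)$ that tests
for the code of a literal or constant that is true under $\alpha$.

If $l_1,\dots,l_\lambda$ are the literals over $p$ that describe the
complements of the letters in the code of $g$, let
$\isnot(g)=l_1\lor\X(l_2\lor\X(\cdots\lor\X l_\lambda))$. This formula has size
$O(\log n)$. It is the negation of $\is(g)$ at every position from which at
least $\lambda$ letters remain.

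Now define
\begin{align*}
\theta_1&=\isnot(\mathit{close}_1)\U\mathit{true}_\alpha,\\
\theta_\ell&=\big(\isnot(\mathit{open}_{\ell-1})\lor\theta_{\ell-1}\big)
\U\is(\mathit{close}_\ell)&&\text{for even }\ell,\\
\theta_\ell&=\isnot(\mathit{close}_\ell)\U
\big(\is(\mathit{open}_{\ell-1})\land\theta_{\ell-1}\big)
&&\text{for odd }\ell>1.
\end{align*}
We claim that $\theta_\ell$ holds at the first position $i$ of a gate of height
$\ell$ exactly when this gate is true under $\alpha$. Let $j$ be the first
position of the closing bracket of the gate. It is the first position from $i$
onwards at which $\is(\mathit{close}_\ell)$ holds. At least $\lambda$ letters
remain from each position in $[i,j]$, so the negated tests are correct there.
The positions in $[i,j]$ at which the code of $\mathit{open}_{\ell-1}$ starts
(or, for $\ell=1$, the code of a leaf) are the first positions of the children.
By induction on $\ell$, the formula $\theta_\ell$ therefore says that some
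child is true if $\ell$ is odd, and that all children are true if $\ell$ is
even. This proves the claim.

Each tag occurs once in the trace. By the claim and~\eqref{eq:label}, the
formula
\[
\psi_\alpha=\bigvee_{a,c\in\FF_2}\Big(
\F\big(\is(\mathit{left}_{a,c})\land\X^\lambda\theta_d\big)\land
\F\big(\is(\mathit{right}_{a,c})\land\X^\lambda\theta_d\big)\Big)
\]
holds exactly when $b=1$. Since $\theta_{\ell-1}$ occurs only once in
$\theta_\ell$, we have $\size(\theta_d)=O(n+d\log n)=O(n)$. Hence
$\size(\psi_\alpha)=O(n)$.\qed
\end{proof}

\section{The lower bound for unsatisfiable $\Phi$}\label{sec:lower}

We now show that, if $\Phi$ is unsatisfiable, no small formula predicts the
label. We proceed in two steps:
\begin{enumerate}
\item the label is almost uncorrelated with every product of a function of the
left part and a function of the right part (Lemma~\ref{lem:disc});
\item the truth value of a small formula is a short sum of such products
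(Lemma~\ref{lem:cut}).
\end{enumerate}

\begin{lemma}\label{lem:disc}
Suppose that $\Phi$ is unsatisfiable. For all functions $f$ and $g$ with values
in $[-1,1]$,
\[
\big|\,\EE\big[(-1)^b f(u,A)\,g(v,B)\big]\big|\le2^{-h/2}.
\]
\end{lemma}

\begin{proof}
For $M\in\FF_2^{I\times I}$, consider the Fourier coefficients
\[
f_M(u)=\EE_{Z}\big[f(u,Z)(-1)^{\langle M,Z\rangle}\big],\qquad
g_M(v)=\EE_{Z}\big[g(v,Z)(-1)^{\langle M,Z\rangle}\big],
\]
where $Z$ is a uniform matrix. Write $\|f_M\|^2=\EE_u[f_M(u)^2]$, and likewise
for $g_M$. By Parseval's identity, $\sum_M\|f_M\|^2\le1$ and
$\sum_M\|g_M\|^2\le1$.

Expand $g(v,B)=\sum_Mg_M(v)(-1)^{\langle M,B\rangle}$. By~\eqref{eq:B},
\[
\langle M,B\rangle=\langle M,A\rangle+u\tr Mv+bM_{00}+\langle M,R\rangle .
\]
Averaging over $R$ removes the terms with $M\notin\Ms$. Averaging over $b$, in
the presence of the factor $(-1)^b$, removes the terms with $M_{00}=0$.
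Averaging over $A$ turns $f$ into $f_M$. The expectation in the statement is
thus equal to
\begin{equation}\label{eq:fourier}
\sum_{M\in\Ms,\ M_{00}=1}
\EE_{u,v}\big[f_M(u)\,g_M(v)\,(-1)^{u\tr Mv}\big].
\end{equation}
By Lemma~\ref{lem:rank}, every $M$ in this sum has rank greater than $h$. So,
for each fixed $v$, a uniform vector $v'$ satisfies $Mv'=Mv$ with probability
at most $2^{-h}$. Using $|xx'|\le(x^2+x'^2)/2$, we get
\[
\EE_u\Big[\big(\EE_v[g_M(v)(-1)^{u\tr Mv}]\big)^2\Big]
=\EE_{v,v'}\big[g_M(v)g_M(v')\mathbf{1}_{Mv=Mv'}\big]
\le2^{-h}\|g_M\|^2 .
\]
By the Cauchy--Schwarz inequality in $u$, the term of $M$
in~\eqref{eq:fourier} has absolute value at most $2^{-h/2}\|f_M\|\,\|g_M\|$. A
second application of the inequality gives $\sum_M\|f_M\|\,\|g_M\|\le1$.\qed
\end{proof}

\begin{lemma}\label{lem:cut}
Let $\varphi$ be an $\LTL$ formula with $\dg(\varphi)\le k$. There are at most
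$4^k$ pairs of functions $(f_\nu,g_\nu)$ from traces to $\{-1,0,1\}$ such that,
for all traces $\sigma$ and $\tau$, the sum $\sum_\nu f_\nu(\sigma)g_\nu(\tau)$
is $-1$ if $\sigma\tau\models\varphi$, and $1$ otherwise.
\end{lemma}

\begin{proof}
The \emph{profile} of $(\sigma,\tau)$ consists of the truth values in
$\sigma\tau$ of all subformulae of $\varphi$ at the last position of $\sigma$
and at the first position of $\tau$. There are at most $4^k$ profiles. Suppose
that $(\sigma,\tau)$ and $(\sigma',\tau')$ have the same profile. We show by
structural induction that every subformula takes the same values on the part
$\sigma$ of $\sigma\tau'$ as it does in $\sigma\tau$, and the same values on
the part $\tau'$ as it does in $\sigma'\tau'$.

The cases of $p$ and of the Boolean connectives are immediate. Let $\psi$ be of
the form $\X\psi_1$ or $\psi_1\U\psi_2$. Its values on $\tau'$ depend only on
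the values of its arguments on $\tau'$, so the statement holds there by
induction. Its values on $\sigma$ are determined by the values of its
arguments on $\sigma$, together with the values of $\psi$ and of its arguments
at the position just after $\sigma$. The former are as in $\sigma\tau$ by
induction. The latter are as at the start of $\tau'$ in $\sigma'\tau'$, and
hence, by equality of the profiles, as at the start of $\tau$ in $\sigma\tau$.
The cases of $\Y$ and $\mathsf{S}$ are symmetric.

It follows that $(\sigma,\tau')$ has the same profile as $(\sigma,\tau)$, and
that $\sigma\tau'\models\varphi$ if and only if $\sigma\tau\models\varphi$. So
the pairs with a given profile $\nu$ form a product set $S_\nu\times T_\nu$, on
which the truth of $\varphi$ depends only on the first component. Let $g_\nu$
be the indicator function of $T_\nu$. Let $f_\nu$ be $0$ outside $S_\nu$, and
$-1$ or $1$ on $S_\nu$ according to whether $\varphi$ is true or false.\qed
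\end{proof}

\begin{proof}[of Theorem~\ref{thm:gap}]
The algorithm outputs $m=\lceil c_2k\log k\rceil$ independent examples drawn
from $\mathcal{D}$, for a constant $c_2$ chosen below. The first item is
Lemma~\ref{lem:upper}.

Suppose that $\Phi$ is unsatisfiable, and let $\dg(\varphi)\le k$. Let $b'$ be
the truth value of $\varphi$ on the random trace. By Lemmas~\ref{lem:disc}
and~\ref{lem:cut},
\[
\Pr[b'=b]=\tfrac12+\tfrac12\,\EE\big[(-1)^{b+b'}\big]
\le\tfrac12+\tfrac12\cdot4^k\cdot2^{-h/2}=\tfrac12+2^{-11}<0.505 .
\]
By Hoeffding's inequality, the probability that $\varphi$ correctly classifies
more than $51\%$ of the examples is at most $\exp(-m/20000)$.

A formula with at most $k$ subformulae can be described by listing them, each
with its operator and with at most two references to earlier entries. There
are thus at most $k(8k^2)^k=2^{O(k\log k)}$ such formulae. For a large enough
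$c_2$, the union bound gives a total failure probability of at most
$2^{-k}$.\qed
\end{proof}

Theorem~\ref{thm:gap} also holds on infinite traces. It suffices to append
$0^\omega$ to every example. No code starts in this suffix, so the proof of
Lemma~\ref{lem:upper} is unchanged, and the proof of Lemma~\ref{lem:cut} does
not need $\tau$ to be finite.

The theorem holds as well with the \emph{eventually pure past} formulae
$\F\psi$, where $\psi$ has only past operators, in place of $\LTLXU$. For this,
reverse all traces, and let $\psi$ be the mirror image of
$\is(\mathit{left}_{0,0})\land\psi_\alpha$, obtained by replacing $\X$ and
$\mathsf{U}$ with $\Y$ and $\mathsf{S}$. The tag $\mathit{left}_{0,0}$ occurs
only at the start of the original trace, so $\F\psi$ classifies the reversed
examples correctly. The lower bound is not affected by exchanging the two
parts of a trace. The result thus covers both syntactic characterisations of
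cosafety discussed in~\cite{GMM24}.

\section{Theorem~\ref{thm:approx}: no polynomial approximation for $\LTL$
learning}\label{sec:learning}

\begin{proof}[of Theorem~\ref{thm:approx}]
Suppose that such an algorithm exists. Given $\Phi$, put $k=n^a$ with
$a=\lceil(c+1)/\varepsilon\rceil$. For large $n$ we have $k\le2^{n/\log n}$,
and the number $m=O(k\log k)$ of examples in Theorem~\ref{thm:gap} satisfies
\[
(c_1n)^c\,m^{1-\varepsilon}=O\big(n^ck^{1-\varepsilon}\log k\big)
=O\big(k\log k/n\big).
\]
This is at most $k$ for large $n$. Smaller instances are solved directly.

Generate the sample, and run the algorithm on it up to its polynomial time
bound. Accept if it returns a formula with at most $k$ subformulae that
misclassifies fewer than $49\%$ of the examples. By Theorem~\ref{thm:gap}, we
always accept a satisfiable $\Phi$, and we accept an unsatisfiable one with
probability at most $2^{-k}$. Hence $\mathsf{NP}\subseteq\mathsf{coRP}$, which
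implies $\mathsf{NP}=\mathsf{ZPP}$.\qed
\end{proof}

The same proof excludes randomised algorithms with bounded error, unless
$\mathsf{NP}\subseteq\mathsf{BPP}$. Our samples have $m\ge k$ and
$\|\Sa\|\le k^{O(1)}$, where the exponent is an absolute constant. So there is
a fixed $\delta>0$ such that, for every $c$, the factor $m^{1-\varepsilon}$ in
Theorem~\ref{thm:approx} can be replaced with $\|\Sa\|^\delta$.

There is also a consequence for PAC learning. Unless
$\mathsf{NP}\subseteq\mathsf{BPP}$, no polynomial-time algorithm PAC-learns the
formulae of $\LTLXU$ of size $s$ with hypotheses in $\LTL$ that have $s^{O(1)}$
subformulae. Indeed, one could run it with error parameter $1/4$ on the uniform
distribution over the examples of $\Sa$, and test its output as above.

The \emph{randomised exponential time hypothesis} states that, for some
$\eta>0$, no bounded-error algorithm decides the satisfiability of 3-CNF
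formulae with $n$ variables in time $O(2^{\eta n})$. By the sparsification
lemma~\cite{IPZ01}, the same then holds, for a smaller $\eta>0$, for formulae
with at most $n$ variables and at most $n$ clauses.

\begin{proof}[of Corollary~\ref{cor:eth}]
Apply Theorem~\ref{thm:gap} with $k=\lfloor2^{n/\log n}\rfloor$. This takes
time $2^{o(n)}$. If $\Phi$ is satisfiable, then $\opt(\Sa)\le c_1n$, so the
assumed algorithm returns in time $2^{o(n)}$ a separating formula with
$2^{o(n/\log n)}$ subformulae. For large $n$ this number is at most $k$. If
$\Phi$ is unsatisfiable, then with probability at least $1-2^{-k}$ no such
formula exists. Stopping the algorithm after $2^{\eta n/2}$ steps and checking
its output thus decides satisfiability in time $O(2^{\eta n})$, which
contradicts the hypothesis.\qed
\end{proof}

\section{Efficient lower bound methods cannot be tight}\label{sec:methods}

Lower bounds on the size of separating formulae are often proved by exhibiting
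a witness, such as a sub-additive measure on pairs of sets of
traces~\cite{GS05,GMM24}. One may hope for a kind of witness that is easy to
check and always gives nearly the right bound. Such witnesses could then be
used to prune the search of a learning tool. We show that they are unlikely to
exist.

A \emph{lower bound method} is a set $\mathcal{L}\in\mathsf{NP}$ of pairs
$(\Sa,t)$, with $t$ written in unary, such that $(\Sa,t)\in\mathcal{L}$ implies
$\opt(\Sa)>t$. It is \emph{polynomially tight} if there is an integer $c\ge1$
such that $(\Sa,t)\in\mathcal{L}$ whenever no $\LTL$ formula with at most $t^c$
subformulae separates $\Sa$. This asks for little: the method only has to bound
the tree size of cosafety formulae, and only when a much larger bound is true
for all of $\LTL$.

\begin{theorem}\label{thm:methods}
If there is a polynomially tight lower bound method, then
$\mathsf{coNP}\subseteq\mathsf{AM}$, and the polynomial hierarchy collapses. If
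there is one in $\mathsf{P}$, then $\mathsf{NP}=\mathsf{ZPP}$.
\end{theorem}

\begin{proof}
Given $\Phi$ with $n$ large, put $t=c_1n$ and $k=t^c$. Arthur generates the
sample $\Sa$ of Theorem~\ref{thm:gap} with public coins, and Merlin provides a
certificate for $(\Sa,t)\in\mathcal{L}$. If $\Phi$ is satisfiable, then
$\opt(\Sa)\le t$, so no certificate exists. If $\Phi$ is unsatisfiable, then by
tightness a certificate exists with probability at least $1-2^{-k}$. Hence
$\mathsf{coNP}\subseteq\mathsf{AM}$, which collapses the polynomial
hierarchy~\cite{BHZ87}. If $\mathcal{L}\in\mathsf{P}$, then Merlin is not
needed, and we get $\mathsf{coNP}\subseteq\mathsf{RP}$.\qed
\end{proof}

In particular, unless $\mathsf{NP}=\mathsf{ZPP}$, no measure that can be
computed in polynomial time from the sample is both a lower bound on the size
of separating formulae and polynomially related to it.

\section{Related and Future Work}\label{sec:related}

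Our results draw on three lines of research: (i)~the complexity of learning
formulae and automata, (ii)~algebraic gap constructions and communication
complexity, and (iii)~combinatorial lower bounds on formula size.

\paragraph{Hardness of learning.}
The complexity of $\LTL$ learning was first studied by Fijalkow and
Lagarde~\cite{FL21}, and then in~\cite{MFL23,BNR25}. The related question of
which formulae are determined uniquely by finitely many examples is treated
in~\cite{CFOS26}. Theorem~\ref{thm:approx} is an analogue for $\LTL$ of the
results on automata in~\cite{PW93,CLN14}, and bounds of the form
$\opt^c\cdot m^{1-\varepsilon}$ come from Occam's razor~\cite{BEHW87}.
Hirahara~\cite{Hir22} proved, under randomised reductions, that it is
$\mathsf{NP}$-hard to approximate the smallest consistent \emph{program} within
a factor that is slightly less than polynomial. His reduction also hides labels
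by secret sharing. Its lower bound is on the length of the hypothesis as a
description, and so does not depend on the representation. Ours concerns the
information that crosses a position of the trace.

Our gap is between formulae that are shorter than the traces, and we do not
exclude hypotheses of size a sufficiently large polynomial in the trace length.
Such formulae can simulate arbitrary circuits, and there are known obstacles to
deriving hardness of learning with these hypotheses from
$\mathsf{NP}$-hardness~\cite{ABX08}. Under cryptographic assumptions, this case
is covered by~\cite{KV94}.

\paragraph{Rank gaps and communication.}
Gaps between rank one and large rank were used for hardness of approximation by
Khot and Saket~\cite{KS14}. From the recent proof that the closest vector
problem is hard to approximate within polynomial factors~\cite{OAI26}, we take
the idea of interpolating an assignment by a polynomial, and of constraining
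its power sums through degree bounds and divisibility at the interpolation
points. We need a statement about rank, so Section~\ref{sec:rank} gives a
complete proof and uses no result of that work. The estimate for a single
matrix in Lemma~\ref{lem:disc} is the classical discrepancy bound for the inner
product~\cite{CG88}. Using formulae as examples, with an assignment hidden in
the concept, goes back to reductions between learning problems~\cite{PW90}. The
step that links these ingredients is the distribution~\eqref{eq:B}. It turns
the least rank of a suitable matrix in a linear space into a bound against
\emph{all} ways of predicting the label with little communication, whether or
not they are linear.

\paragraph{Proof systems for formula size.}
The deduction trees of~\cite{GMM24} reformulate the games of Adler and
Immerman~\cite{AI03}, and the size of a tree equals the size of the formula it
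represents. Our theorems apply to any extension of that system with rules for
\emph{until} that preserves this correspondence. They show that its shortest
proofs cannot be approximated within any polynomial, under the stated
assumptions.

Two questions remain. First, the formula $\psi_\alpha$ uses \emph{until} to
move through nested brackets, and we do not know whether
Theorem~\ref{thm:approx} holds when the promised formula has only unary
temporal operators, as in the original system of~\cite{GMM24}. Second, our
reduction draws its examples at random, and we do not know whether the
assumption $\mathsf{NP}\ne\mathsf{ZPP}$ can be weakened to
$\mathsf{P}\ne\mathsf{NP}$.

\end{document}
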